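\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}

\title{Existence of solutions for fourth order cross-diffusion systems with coupled mobility and non-convex free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

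\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions with second spatial derivatives in $L^2_\loc$ for degenerate fourth order systems of gradient flow type, on $\R^d$ and on the torus. The mobility matrix degenerates linearly at the boundary of a polytope. It may couple the components, and it need not come from an entropy. For $d\le2$, the only convexity required of the free energy is uniform convexity in the gradient. For $d\ge3$, we need a bound on its non-convexity, and a counterexample shows that existence fails in this solution class without such a bound. On the line, we obtain the sharp decay rate $t^{-1/3}$ for convex energies.
\end{abstract}

\section{Introduction}
This article deals with global solutions $u:\R_{\ge0}\times\Omega\to S\subset\R^n$ of
\begin{align}\label{eq:pde}
\partial_tu=\dv\Big(\M(u)\nabla\frac{\delta\E}{\delta u}(u)\Big),\qquad u(0,\cdot)=u^0,
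\end{align}
where $\Omega$ is $\R^d$ or the torus $\T^d=\R^d/2\pi\mathbb{Z}^d$. The \emph{value space} $S$ is a convex polytope, such as a cuboid or the Gibbs simplex. The \emph{mobility matrix} $\M$ degenerates on $\partial S$, and the \emph{free energy} is
\begin{align*}
\E(u)=\int_\Omega\big[f(\nabla u,u)+\Psi(u)\big]\dd x,
\end{align*}
with a $C^2$ density $f=f(p,z)$ and an optional logarithmic potential $\Psi$.

Matthes and Zinsl \cite{MZ} proved existence for \eqref{eq:pde} with $\Psi=0$ under three restrictions: $\Omega=\R$; $\M$ is diagonal, with concave entries $m_j(z_j)$; and $f$ is jointly convex in $(p,z)$, with bounded Hessian. Their $H^2$-estimate comes from an entropy whose Hessian is $\M^{-1}$, as in the scalar theory \cite{LMS}. They also showed that the energy of a finite mass spreading into vacuum decays like $t^{-s}$ for every $s<\frac4{15}$.

The main examples of \eqref{eq:pde} are multi-component Cahn--Hilliard systems. Elliott and Garcke \cite{EG} and Ehrlacher, Marino and Pietschmann \cite{EMP} treat non-diagonal mobilities of particular algebraic form. For general coupled mobilities, the closest result is due to Huo, J\"ungel and Tzavaras \cite{HJT}. They obtain $H^2$-solutions for the gradient energy $\frac12|\nabla u|^2$ by combining energy and entropy inequalities, and this uses that the energy contains the logarithmic potential. The recent model in \cite{PTZ} also has a logarithmic potential and a constant diagonal gradient energy. These four works concern bounded domains, which we do not treat. For a single equation, concentration dependent and anisotropic gradient energies are studied in \cite{ADG,CGGS,CGR,GKS}.

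Here we remove the restrictions of \cite{MZ} as follows.
\begin{itemize}
\item The dimension is arbitrary, and $\M$ is any $C^1$ matrix with the natural linear degeneracy. Neither an entropy nor the logarithmic potential is needed.
\item For $d\le2$, no convexity with respect to $z$ is needed. For instance, $f=\frac12p:\Gamma(z)p+W(z)$ is admissible with any positive definite $C^2$ matrix $\Gamma(z)$ and a multi-well potential $W$.
\item For $d\ge3$, we need a bound on the non-convexity of $f$ at large gradients. We prove that the statement without such a bound is false in every dimension $d\ge3$.
\end{itemize}

The main observation is that the energy dissipation alone controls second derivatives, at each fixed time. To see this, let $\Omega=\T^d$, $S=[0,1]^n$, and let $\mu=-\Gamma\Delta u$ be the chemical potential, with constant $\Gamma$. Then formally
\[
c\|\D^2u\|_{L^2}^2\le\int\nabla\mu:\nabla u
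\le C\Big(\int\nabla\mu:\M(u)\nabla\mu\Big)^{\frac12}\Big(\sum_j\int\frac{|\nabla u_j|^2}{u_j(1-u_j)}\Big)^{\frac12}.
\]
By an inequality of Lions and Villani \cite{LV}, the last sum is at most $C\|\D^2u\|_{L^2}$. So the dissipation bounds $\|\D^2u\|_{L^2}^3$. This is a relative of the inequalities of Bernis \cite{B} and Gr\"un \cite{G} for the scalar thin film equation. It survives the coupling because it uses only a lower bound on $\M$.

We make this argument rigorous for a minimizing movement scheme in which the mobility is frozen at the previous step and $u\in S$ is imposed as an obstacle; both devices are familiar from numerical analysis \cite{BBG}. For $d=2$ the problem is critical, like the harmonic map flow, and we borrow Struwe's idea \cite{St} of restarting after a quantum of energy has been lost.

\section{Notations, hypotheses and results}
\subsection{Notations}
Let $S=\{z\in\R^n:\ell_a(z)\ge0,\ a=1,\dots,N\}$ be compact with non-empty interior, where the affine functions $\ell_a(z)=\nu_a\cdot z+c_a$ correspond to the facets. We assume $0\in S$; on $\R^d$, this is the state at infinity. Put
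\[ \X=\{u\in H^1(\Omega;\R^n):u\in S\text{ a.e.}\}. \]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and abbreviate
\[ U=(\nabla u,u),\qquad \mu_f[u]=\nabla_zf(U)-\dv\nabla_pf(U). \]
A \emph{cut-off} is a compactly supported Lipschitz function $\eta:\Omega\to[0,1]$. Given $u$ and $\eta$, we always set
\[ Y=\|\eta\D^2u\|,\qquad Z=\big\||\nabla\eta||\nabla u|\big\|. \]

\subsection{Hypotheses on the mobility matrix}
\begin{assumption}\label{ass:M}
$\M\in C^1(S;\R^{n\times n})$ is symmetric, and in the interior of $S$,
\[ C_\M^{-1}\M_0\le\M\le C_\M\M_0,\qquad\text{where}\quad\M_0(z)^{-1}=\sum_a\frac{\nu_a\nu_a^\tT}{\ell_a(z)}. \]
\end{assumption}
Since $\nu_a^\tT\M_0\nu_a\le\ell_a$, we have $\M\nu_a=0$ on the facet $\{\ell_a=0\}$. The distance of $z\in S$ to that facet is at most $C\ell_a(z)$, so $|\M\nu_a|\le C\ell_a$ on $S$.

\subsection{Hypotheses on the free energy}
\begin{assumption}\label{ass:f}
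$f\in C^2(\R^{n\times d}\times S)$ is non-negative, $\nabla_p^2f$ is uniformly positive definite, and
\[ |\nabla_p^2f|\le C,\qquad|\nabla_p\nabla_zf|\le C(1+|p|),\qquad|\nabla_z^2f|\le C(1+|p|^2). \]
Further, $\Psi=\sum_a\theta_a\psi(\ell_a)$ with $\psi(s)=s\log s-s+1$ and $\theta_a\ge0$. If $\Omega=\R^d$, then also $f(0,0)=0$, $\D f(0,0)=0$ and $\Psi=0$.
\end{assumption}
On the torus, $f\ge0$ can always be arranged by adding a constant. By Young's inequality, there are $\kappa>0$ and $K,\sigma\ge0$ such that the Hessian, as a quadratic form in $(\pi,\zeta)\in\R^{n\times d}\times\R^n$, satisfies
\begin{align}\label{eq:sigma}
\D^2f(p,z)[(\pi,\zeta)]\ge\kappa\big(|\pi|^2-(K+\sigma|p|^2)|\zeta|^2\big).
\end{align}

\begin{remark}[Examples]
On a cuboid, all mobilities of \cite{MZ} are admissible. On the Gibbs simplex, with $z_0=1-\sum_{j\ge1}z_j$ and $e_0=0$, one may take
\[ \M(z)=\sum_{0\le i<j\le n}k_{ij}(z)z_iz_j(e_i-e_j)(e_i-e_j)^\tT \]
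with arbitrary positive $k_{ij}\in C^1(S)$. One can choose $\sigma=0$ in \eqref{eq:sigma} whenever $f$ has a bounded Hessian, convex or not. This covers \cite[Assumption 2.2]{MZ} and the Cahn--Hilliard energies with constant $\Gamma$.
\end{remark}

\subsection{Summary of results}
Assumptions \ref{ass:M} and \ref{ass:f} are in force throughout. The product $\M\nabla^2\Psi$ is represented by the bounded matrix
\[ \mathbf{L}(z)=\sum_{a:\,\ell_a(z)>0}\theta_a\frac{\M(z)\nu_a\nu_a^\tT}{\ell_a(z)}. \]

\begin{definition}[Weak solution]\label{def:sol}
Let $u:\R_{\ge0}\to\X$ be continuous in $L^2$ and locally bounded in $H^1$, with $u(0)=u^0$. It is a \emph{weak solution} if there is $w\in L^2(\R_{>0}\times\Omega;\R^{n\times d})$ such that, with $J=\M(u)^{1/2}w$:
\begin{itemize}
\item[(a)] $\partial_tu=\dv J$ in the sense of distributions;
\item[(b)] for a.e.\ $t$, one has $u(t)\in H^2_\loc(\Omega)$ and, for all $\Phi\in C_c^\infty(\Omega;\R^{n\times d})$,
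\begin{align}\label{eq:flux}
\int_\Omega J:\Phi\dd x=\int_\Omega\big[\mathbf{L}(u)\nabla u:\Phi-\mu_f[u]\cdot\dv(\M(u)\Phi)\big]\dd x;
\end{align}
\item[(c)] $\E(u(t))+\int_0^t\|w\|^2\dd s\le\E(u^0)$ for all $t\ge0$.
\end{itemize}
\end{definition}
In (b), $\mu_f[u]\in L^2_\loc$ by Lemma \ref{lem:LV} below. Our main result is the following.

\begin{thm}[Existence]\label{thm:ex}
There is $\sigma_0=\sigma_0(d,S)>0$ such that the following holds for every $u^0\in\X$.
\begin{itemize}
\item[(i)] If $d=1$, or if $d$ is arbitrary and \eqref{eq:sigma} holds with $\sigma\le\sigma_0$, then there is a weak solution with $u\in L^3_\loc(\R_{\ge0};H^2_\loc(\Omega))$.
\item[(ii)] If $d=2$, then there is a weak solution for every value of $\sigma$. There are times $0=T_0<\dots<T_r<T_{r+1}=\infty$, with $r\le C\E(u^0)$, such that $u\in L^3_\loc([T_j,T_{j+1});H^2_\loc(\Omega))$ for each $j$.
\end{itemize}
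\end{thm}
Part (i) contains the existence theorem of \cite{MZ}: Appendix \ref{app} shows that, under the hypotheses of that paper, our solutions have all the properties stated there. The next result shows that the condition on $\sigma$ cannot be dropped for $d\ge3$.

\begin{thm}[Non-existence]\label{thm:non}
Let $d\ge3$, $\Omega=\T^d$, $S=[-2,2]^9$ and $\Psi=0$. There are a smooth $f$ satisfying Assumption \ref{ass:f}, which is a quadratic polynomial in $p$, and a datum $u^0\in\X$, for which there is no weak solution, whatever the mobility.
\end{thm}
Thus weak solutions exist for all admissible $S,\M,f,u^0$ if and only if $d\le2$. What fails for $d\ge3$ is the combination of $H^2$-regularity with the energy inequality. We do not decide whether solutions always exist in some weaker sense, nor whether singular times really occur for $d=2$.

For the long time behavior, we take the convex densities of \cite{MZ}, that is,
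\begin{align}\label{eq:convex}
\kappa|\pi|^2\le\D^2f(p,z)[(\pi,\zeta)]\le\Lambda(|\pi|^2+|\zeta|^2).
\end{align}

\begin{thm}[Long time asymptotics]\label{thm:long}
Let $\Omega=\R$, let $0$ be a vertex of $S$, and assume \eqref{eq:convex}. For each $u^0\in\X\cap L^1$, $u^0\ne0$, there is a weak solution as in Theorem \ref{thm:ex}(i) with
\begin{align}\label{eq:decay}
\E(u(t))+\int_t^\infty\|w\|^2\dd s\le C(1+t)^{-1/3}\quad\text{for all }t\ge0.
\end{align}
Every weak solution with \eqref{eq:decay} satisfies $\|u(t)\|^2\ge c(1+t)^{-1/3}$ with $c>0$. So the rate is exact whenever $f\ge c|z|^2$.
\end{thm}
This replaces the exponents $s<\frac4{15}$ of \cite[Theorem 2.6]{MZ} by $\frac13$. It allows coupled mobilities and needs no moment condition. Uniqueness is not known, and the upper bound refers to the solutions constructed here.

\subsection{Outline of the further paper}
Section \ref{sec:pre} collects the functional inequalities. Sections \ref{sec:scheme}--\ref{sec:limit} prove Theorem \ref{thm:ex}. Theorems \ref{thm:non} and \ref{thm:long} are proved in Sections \ref{sec:non} and \ref{sec:long}.

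\section{Some analytical preliminaries}\label{sec:pre}
\subsection{Tangent fields}
Call a vector or matrix $\Xi$ with $n$ rows \emph{tangent} at $z\in S$ if $\nu_a^\tT\Xi=0$ whenever $\ell_a(z)=0$. In that case, set
\[ |\Xi|_z^2=\sum_{a:\,\ell_a(z)>0}\frac{|\nu_a^\tT\Xi|^2}{\ell_a(z)}. \]
The gradient of a Sobolev function vanishes a.e.\ on its zero set. Hence for $u\in\X$, the matrix $\nabla u$ is tangent at $u$ a.e. For the same reason, if $\Xi\in H^1$ is tangent at $u$ a.e., then so is $\dv\Xi$. Part (b) of the next lemma is a local form of the inequality from \cite{LV}.

\begin{lemma}\label{lem:LV}
(a) If $\Xi$ is tangent at $z$, then $(P:\Xi)^2\le C_\M|\Xi|_z^2\;P:\M(z)P$ for all $P$.

(b) There is $C_S$, depending only on $d$ and $S$, such that for all $S$-valued $u\in H^2_\loc$ and all cut-offs,
\[ \big\|\eta|\nabla u|_u^2\big\|+\big\|\eta|\nabla u|^2\big\|\le C_S(Y+Z). \]
\end{lemma}
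\begin{proof}
(a) In the interior, $|\Xi|_z^2=\Xi:\M_0(z)^{-1}\Xi$, and the claim follows from the Cauchy--Schwarz inequality. If interior points $z'$ tend to $z\in\partial S$, then $|\Xi|_{z'}\to|\Xi|_z$ by tangency.

(b) For smooth $v>0$, write $\nabla v/v^2=-\nabla(1/v)$ and integrate by parts:
\[
\int\eta^2\frac{|\nabla v|^4}{v^2}=\int\frac{\dv(\eta^2|\nabla v|^2\nabla v)}{v}
\le C\Big\|\eta\frac{|\nabla v|^2}{v}\Big\|\Big(\|\eta\D^2v\|+\big\||\nabla\eta||\nabla v|\big\|\Big).
\]
Apply this to mollifications of $\ell_a(u)+\delta$. Remove the mollification and let $\delta\searrow0$, using Fatou's lemma, and sum over $a$. Finally, $|\Xi|\le C|\Xi|_z$ for tangent $\Xi$, because the $\nu_a$ span $\R^n$ and the $\ell_a$ are bounded on $S$.
\end{proof}
We fix $\sigma_0=1/(16C_S^2)$.

\begin{lemma}\label{lem:ibp}
Let $f$ have a bounded Hessian, and let $u\in H^2_\loc$ be $S$-valued. Then
\begin{align*}
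-\int\mu_f[u]\cdot\dv(\eta^2\nabla u)
=\sum_{i=1}^d\int\Big[\eta^2\D^2f(U)[\partial_iU]+2\eta\,\partial_i\big(\nabla_pf(U)\big):(\partial_iu\otimes\nabla\eta)\Big].
\end{align*}
Under \eqref{eq:convex}, the right-hand side is at least $\frac\kappa2Y^2-CZ^2$.
\end{lemma}
\begin{proof}
We have $\D f(U)\in H^1_\loc$. Integrate by parts in the term with $\nabla_zf$. In the other term, use $\int\dv F\cdot\partial_i\phi=\int\partial_iF:\nabla\phi$ with $F=\nabla_pf(U)$ and $\phi=\eta^2\partial_iu$. Under \eqref{eq:convex}, one has $|\partial_i(\D f(U))|^2\le\Lambda\D^2f(U)[\partial_iU]$, and Young's inequality gives the last claim.
\end{proof}

\subsection{Approximation of the free energy}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For small $\eps>0$, put $\chi_\eps(p)=\chi(\eps\log(1+|p|^2))$ and
\[ f_\eps(p,z)=\chi_\eps(p)f(p,z)+(1-\chi_\eps(p))f(p,0),\qquad\Psi_\eps=\sum_a\theta_a\psi(\ell_a+\eps). \]
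If $f$ has a bounded Hessian, take $f_\eps=f$ instead. Let $\E_\eps$ be the corresponding energy, and $\E_0=\E$.

Each $f_\eps$ has a bounded Hessian, and $f_\eps=f$ for $1+|p|^2\le e^{1/\eps}$. Since $|\D^j\chi_\eps|\le C\eps(1+|p|)^{-j}$ for $j=1,2$, the terms of $\D^2f_\eps[(\pi,\zeta)]$ that contain derivatives of $\chi_\eps$ are bounded by $C\eps(|\pi|^2+(1+|p|^2)|\zeta|^2)$. So for small $\eps$, the $f_\eps$ satisfy Assumption \ref{ass:f} with uniform constants, and
\begin{align}\label{eq:sigmaeps}
\D^2f_\eps[(\pi,\zeta)]\ge\tfrac\kappa2|\pi|^2-\kappa\big(K+1+(\sigma+\sigma_0)|p|^2\big)|\zeta|^2.
\end{align}
Taylor's formula gives $c|p|^2-C(|z|^2+\omega)\le f_\eps\le C(|p|^2+|z|^2+\omega)$, with $\omega=1$ on $\T^d$ and $\omega=0$ on $\R^d$. Thus for $v\in\X$,
\begin{align}\label{eq:coerc}
\|\nabla v\|^2\le C\big(\E_\eps(v)+\|v\|^2+1\big),\qquad\lim_{\eps\to0}\E_\eps(v)=\E(v).
\end{align}

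\begin{lemma}\label{lem:lsc}
Let $0\le\eps_k\to0$, and let $v_k\in\X$ be bounded in $H^1$ with $v_k\to v$ in $L^2_\loc$. Then for each ball $B$,
\[ \E(v)+\frac\kappa4\limsup_{k\to\infty}\|\nabla(v_k-v)\|_{L^2(B)}^2\le\limsup_{k\to\infty}\E_{\eps_k}(v_k). \]
\end{lemma}
\begin{proof}
Integrate
\[ f_{\eps_k}(\nabla v_k,v_k)\ge f_{\eps_k}(\nabla v,v_k)+\nabla_pf_{\eps_k}(\nabla v,v_k):\nabla(v_k-v)+\tfrac\kappa4|\nabla(v_k-v)|^2 \]
over a bounded set $B'\supset B$. By dominated convergence, $f_{\eps_k}(\nabla v,v_k)\to f(\nabla v,v)$ in $L^1(B')$, and $\nabla_pf_{\eps_k}(\nabla v,v_k)$ converges strongly in $L^2(B')$. So the middle term disappears in the limit. Now use $f_{\eps_k}\ge0$ outside of $B'$ and the uniform convergence $\Psi_{\eps_k}\to\Psi$, and let $B'$ exhaust $\Omega$.
\end{proof}

\section{The variational scheme}\label{sec:scheme}
Given $u^{k-1}\in\X$, define an isomorphism $A_k:H^1\to H^{-1}$ and a norm by
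\[ A_k\mu=-\dv\big((\M(u^{k-1})+\eps)\nabla\mu\big)+\eps\mu,\qquad\|v\|_{k}^2=\langle v,A_k^{-1}v\rangle. \]
Starting from $u^0$, we set
\begin{align}\label{eq:mms}
u^k=\operatorname*{argmin}_{u\in\X}\Big(\frac1{2\tau}\|u-u^{k-1}\|_k^2+\E_\eps(u)\Big).
\end{align}
The step size is chosen as follows. The density $F_\eps=f_\eps+\Psi_\eps$ has a bounded Hessian, so
\begin{align}\label{eq:semi}
\D^2F_\eps[(\pi,\zeta)]\ge\tfrac\kappa4(|\pi|^2+|\zeta|^2)-K_\eps|\zeta|^2
\end{align}
for some $K_\eps$. Moreover, $\|v\|^2\le C\|v\|_k\|v\|_{H^1}$, with $C$ depending only on $\max|\M|$. Hence we can fix $\tau=\tau(\eps)\le\eps^8$ so small that, along segments in $\X$,
\begin{align}\label{eq:second}
\frac{\mathrm{d}^2}{\mathrm{d}s^2}\E_\eps(u+sv)\ge\frac\kappa8\|v\|_{H^1}^2-\frac\eps\tau\|v\|_k^2.
\end{align}
The functional in \eqref{eq:mms} is then continuous and uniformly convex on the closed convex set $\X\subset H^1$, so it has a unique minimizer. Define
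\[ \mu^k=-A_k^{-1}\frac{u^k-u^{k-1}}\tau\in H^1,\qquad w^k=(\M(u^{k-1})+\eps)^{\frac12}\nabla\mu^k, \]
and $\rho^k=1+|u^k-u^{k-1}|/\eps$. Minimality implies
\begin{align}\label{eq:vi}
\int\D F_\eps(U^k)\cdot\big(\nabla(v-u^k),v-u^k\big)\ge\int\mu^k\cdot(v-u^k)\quad\text{for all }v\in\X.
\end{align}
Let $u_\eps,\check u_\eps,\mu_\eps,w_\eps,\rho_\eps$ equal $u^k,u^{k-1},\mu^k,w^k,\rho^k$ on $((k-1)\tau,k\tau]$, and let $u_\eps(0)=u^0$.

\begin{prop}[Energy estimates]\label{prop:energy}
For small $\eps$ and all $0\le s,t\le T$,
\begin{gather}
\E_\eps(u_\eps(t))+(1-\eps)\int_0^t\big(\|w_\eps\|^2+\eps\|\mu_\eps\|^2\big)\le\E_\eps(u^0),\label{eq:en}\\
\|u_\eps(t)\|_{H^1}\le C_T,\qquad\|u_\eps(t)-u_\eps(s)\|\le C_T(|t-s|+\tau)^{1/4}.\label{eq:hoelder}
\end{gather}
In particular, $\|u_\eps-\check u_\eps\|\le C_T\eps^2$ and $\|\rho_\eps-1\|\le C_T\eps$ on $(0,T]$.
\end{prop}
\begin{proof}
Let $I^k=\|w^k\|^2+\eps\|\mu^k\|^2=\tau^{-2}\|u^k-u^{k-1}\|_k^2$. For $v=u^{k-1}$, the right-hand side of \eqref{eq:vi} equals $\tau I^k$. Taylor's formula and \eqref{eq:second} give $\E_\eps(u^{k-1})\ge\E_\eps(u^k)+(1-\eps)\tau I^k$, and \eqref{eq:en} follows.

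Next, $\|u^k-u^{k-1}\|_{H^{-1}}\le C\tau\sqrt{I^k}$. With \eqref{eq:coerc}, we get
\[ \|u^k\|^2-\|u^{k-1}\|^2\le C\tau\sqrt{I^k}\|u^k\|_{H^1}\le C\tau\big(I^k+1+\|u^k\|^2\big). \]
Gronwall's lemma yields the $H^1$-bound. Finally, $\|u_\eps(t)-u_\eps(s)\|_{H^{-1}}\le C(|t-s|+\tau)^{1/2}$ by \eqref{eq:en}, and we interpolate between $H^{-1}$ and $H^1$.
\end{proof}

\section{Discrete weak formulation}
The potential $\mu^k$ contains a Lagrange multiplier for the obstacle, for which we have no uniform estimate. It drops out when we test with tangent fields.

\begin{lemma}\label{lem:dweak}
For $k\ge1$, one has $u^k\in H^2(\Omega)$. If $\Xi\in H^1(\Omega;\R^{n\times d})$ has compact support and is tangent at $u^k$ a.e., then
\begin{gather}
\int\nabla\mu^k:\Xi=\int\big[\nabla^2\Psi_\eps(u^k)\nabla u^k:\Xi-\mu_{f_\eps}[u^k]\cdot\dv\Xi\big],\label{eq:dweak}\\
|\nabla\mu^k:\Xi|\le C\sqrt{\rho^k}\,|w^k|\,|\Xi|_{u^k}\quad\text{a.e.}\label{eq:pointwise}
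\end{gather}
\end{lemma}
\begin{proof}
Write $u,\mu$ for $u^k,\mu^k$, and $\delta_hu=u(\cdot+h)-u$. Add \eqref{eq:vi} for $v=u(\cdot+h)$ and for $v=u(\cdot-h)$, after shifting the variable in the second inequality. This gives
\[ \int\delta_h\big(\D F_\eps(U)\big)\cdot\delta_hU\le\int\delta_h\mu\cdot\delta_hu. \]
By \eqref{eq:semi}, $\frac\kappa4\|\delta_hu\|_{H^1}^2\le|h|^2(\|\nabla\mu\|\|\nabla u\|+K_\eps\|\nabla u\|^2)$. Hence $u\in H^2$.

Let $\xi=\mu_{f_\eps}[u]+\nabla\Psi_\eps(u)-\mu\in L^2$. Use \eqref{eq:vi} with $v=u+\eta(z-u)$, for arbitrary cut-offs $\eta$ and vertices $z$ of $S$. It follows that a.e., $\xi\cdot(z-u)\ge0$ for all $z\in S$. If a vector $e$ is tangent at $u(x)$, then $u(x)\pm se\in S$ for small $s$, so $\xi(x)\cdot e=0$. Therefore $\xi\cdot\dv\Xi=0$ a.e., which gives \eqref{eq:dweak}.

Since $\M$ is Lipschitz, $\M(u^k)\le C\rho^k(\M(u^{k-1})+\eps)$. So \eqref{eq:pointwise} follows from Lemma \ref{lem:LV}(a).
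\end{proof}

Take $\Xi=\eta^2\nabla u^k$. The term with $\Psi_\eps$ in \eqref{eq:dweak} is then non-negative. From \eqref{eq:pointwise}, H\"older's inequality and Lemma \ref{lem:LV}(b), we obtain the key estimate
\begin{align}\label{eq:key}
-\int\mu_{f_\eps}[u^k]\cdot\dv(\eta^2\nabla u^k)\le C\|\eta w^k\|\,\|\eta\rho^k\|^{1/2}(Y+Z)^{1/2}.
\end{align}
Define $\delta_0>0$ by $256(\sigma+\sigma_0)\delta_0^2=1$.

\begin{prop}[Regularity from dissipation]\label{prop:H2}
Let $B_1\subset B_2$ be concentric balls of radii $1$ and $2$, and let $0<t\le T$. Assume that $\sigma\le\sigma_0$, or that $d=1$, or that $d=2$ and
\begin{align}\label{eq:noconc}
\big\|(|\nabla u_\eps(t)|-L)_+\big\|_{L^2(B_2)}\le\delta_0
\end{align}
for some $L\ge0$. Then, with $C$ independent of $\eps$ and $t$ (but depending on $T$ and $L$),
\[ \|\D^2u_\eps(t)\|_{L^2(B_1)}^3+\|\nabla u_\eps(t)\|_{L^4(B_1)}^6\le C\big(1+\|w_\eps(t)\|^2\big). \]
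\end{prop}
\begin{proof}
Let $u=u_\eps(t)$, and fix a cut-off supported in $B_2$ with $\eta=1$ on $B_1$. By Proposition \ref{prop:energy}, $Z$ and $\|\eta\rho_\eps(t)\|$ are bounded. We have $|\nabla(\nabla_pf_\eps(U))|\le C(1+|\D^2u|+|\nabla u|^2)$. So by Lemma \ref{lem:LV}(b), the last term in Lemma \ref{lem:ibp} is bounded in modulus by $C(1+Y)$. Now \eqref{eq:key} and \eqref{eq:sigmaeps} yield
\[ \frac\kappa2Y^2\le\kappa(\sigma+\sigma_0)\int\eta^2|\nabla u|^4+C(1+Y)+C\|w_\eps(t)\|(1+Y)^{1/2}. \]
It suffices to show that
\begin{align}\label{eq:absorb}
(\sigma+\sigma_0)\int\eta^2|\nabla u|^4\le\tfrac14Y^2+C(1+Y).
\end{align}
Indeed, then $Y^3\le C(1+\|w_\eps(t)\|^2)$, and Lemma \ref{lem:LV}(b) gives the $L^4$-bound.

If $\sigma\le\sigma_0$, then \eqref{eq:absorb} follows from Lemma \ref{lem:LV}(b) and the choice of $\sigma_0$. If $d=1$, it follows from
\[ \int\eta^2|\partial_xu|^4\le\|\partial_xu\|^2\big\|\partial_x(\eta|\partial_xu|^2)\big\|_{L^1}\le\|\partial_xu\|^3(2Y+Z). \]
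If $d=2$, put $g=(|\nabla u|-L)_+$. Sobolev's inequality gives $\|\eta g^2\|\le\|\nabla(\eta g^2)\|_{L^1}\le\delta_0(2Y+Z)$. Since $|\nabla u|^4\le8g^4+8L^4$, we get $\int\eta^2|\nabla u|^4\le64\delta_0^2Y^2+C$, which implies \eqref{eq:absorb}.
\end{proof}

\section{Passage to the continuous-time limit}\label{sec:limit}
\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: compactness.} By \eqref{eq:hoelder} and the theorems of Rellich and Arzel\`a--Ascoli, there is a sequence $\eps\to0$ along which $u_\eps(t)\to u(t)$ in $L^2_\loc(\Omega)$, locally uniformly in $t$. The limit $u:\R_{\ge0}\to\X$ satisfies \eqref{eq:hoelder} with $\tau=0$, and $u(0)=u^0$. We may assume that $u_\eps,\check u_\eps\to u$ a.e., and that $w_\eps\rightharpoonup w$ in $L^2(\R_{>0}\times\Omega)$. Then
\[ J_\eps:=(\M(\check u_\eps)+\eps)^{1/2}w_\eps\rightharpoonup J:=\M(u)^{1/2}w\quad\text{in }L^2. \]
We have $(u_\eps-\check u_\eps)/\tau=\dv J_\eps-\eps\mu_\eps$, and $\eps\mu_\eps\to0$ in $L^2$ by \eqref{eq:en}. This proves (a) of Definition \ref{def:sol}. Property (c) follows from \eqref{eq:en}, \eqref{eq:coerc} and Lemma \ref{lem:lsc}.

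\emph{Step 2: the flux.} Suppose that, for each pair $B_1\subset B_2$, Proposition \ref{prop:H2} applies uniformly in $t\in(0,T]$ and small $\eps$. We show that then $u\in L^3(0,T;H^2_\loc)$ and that (b) holds on $(0,T)$.

By \eqref{eq:en}, $u_\eps$ is bounded in $L^3(0,T;H^2(B_1))$, and $\nabla u_\eps$ is bounded in $L^4(O)$, where $O=(0,T)\times B_1$. By interpolation, $\nabla u_\eps\to\nabla u$ in $L^2(O)$. The functions $\D f_\eps(U_\eps)$ are bounded in $L^2(O)$ and converge in measure to $\D f(U)$, hence also weakly. Since $\mu_{f_\eps}[u_\eps]$ is bounded in $L^2(O)$, it converges weakly to $\mu_f[u]$.

Let $\Phi\in C_c^\infty(O;\R^{n\times d})$. Proposition \ref{prop:energy} gives $\|\nabla\mu_\eps\|_{L^2(O)}\le C\eps^{-1/2}$ and $\|\M(\check u_\eps)+\eps-\M(u_\eps)\|_{L^2(O)}\le C\eps$. Thus
\[ \Big|\iint J_\eps:\Phi-\iint\nabla\mu_\eps:\M(u_\eps)\Phi\Big|\le C\sqrt\eps. \]
The field $\M(u_\eps)\Phi$ is tangent at $u_\eps$, so we can apply \eqref{eq:dweak} to the second integral. Since $\M\in C^1$, we have $\dv(\M(u_\eps)\Phi)\to\dv(\M(u)\Phi)$ in $L^2(O)$. Finally,
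\[ \M(u_\eps)\nabla^2\Psi_\eps(u_\eps)\nabla u_\eps=\sum_a\theta_a\frac{\M(u_\eps)\nu_a}{\ell_a(u_\eps)+\eps}\otimes\nabla\ell_a(u_\eps)\to\mathbf{L}(u)\nabla u\quad\text{in }L^2(O). \]
Indeed, the quotients are bounded and converge a.e.\ on $\{\ell_a(u)>0\}$, while $\nabla\ell_a(u)=0$ a.e.\ on the complement. We obtain \eqref{eq:flux} integrated in time. A partition of unity and a countable dense set of test functions give (b). In particular, (i) is proved.

\emph{Step 3: two dimensions.} Let $e_0=\kappa\delta_0^2/4$ and
\[ T_1=\inf\{t\ge0:\E(u(t))\le\E(u^0)-e_0\}. \]
This set is closed by Lemma \ref{lem:lsc}. So $T_1>0$, and $\E(u(T_1))\le\E(u^0)-e_0$ if $T_1<\infty$.

Fix $T<T_1$ and a ball $B_2$. We claim that \eqref{eq:noconc} holds with one $L$, for all $t\le T$ and all small $\eps$ in our sequence. Otherwise there are $\eps_k\to0$ and $t_k\to t\le T$ such that $v_k=u_{\eps_k}(t_k)$ satisfies
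\[ \delta_0<\|(|\nabla v_k|-k)_+\|_{L^2(B_2)}\le\|\nabla(v_k-u(t))\|_{L^2(B_2)}+\|(|\nabla u(t)|-k)_+\|. \]
The last term tends to zero. Also, $v_k\to u(t)$ in $L^2_\loc$ and $\E_{\eps_k}(v_k)\le\E_{\eps_k}(u^0)$. Lemma \ref{lem:lsc} then gives $\E(u(t))+e_0\le\E(u^0)$, which contradicts $t<T_1$.

So Step 2 applies for every $T<T_1$. If $T_1<\infty$, we repeat the construction from the datum $u(T_1)\in\X$ and concatenate. This preserves (a), (b) and (c). Each restart lowers the energy by at least $e_0$, so there are at most $\E(u^0)/e_0$ of them.
\end{proof}

\section{Non-existence in dimensions $d\ge3$}\label{sec:non}
\begin{proof}[Proof of Theorem \ref{thm:non}]
It suffices to find $f$ such that $\E$ has a minimizer $u^0$ on $\X$ with $u^0\notin H^2$. For then (c) forces $w=0$, so $u(t)=u^0$ by (a), which contradicts (b).

\emph{Step 1: the density.} Write $z=(y,v)\in\R^3\times\mathbb{C}^3$ and $\hat y=y/|y|$. The component $v$ will encode the position $x$. Fix a smooth $\phi:\R^3\to[0,1]$ with $\phi=1$ for $|y|\le\frac14$ and $\phi=0$ for $|y|\ge\frac12$. Following the averaging device of Hardt, Kinderlehrer and Lin \cite{HKL}, define for $|b|<\frac18$
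\[ \Pi_b(y)=\frac{y-\phi(y)b}{|y-\phi(y)b|}\quad\text{if }|y|<1,\ y\ne b,\qquad\Pi_b(y)=y\quad\text{if }|y|\ge1. \]
For $|y|<1$, the operator norm of $\D\Pi_b(y)$ is at most $C/|y-b|$, and it equals $1/|y|$ if $|y|\ge\frac12$. Let $\beta(y)$ be the mean of its square over $b$. Then $\beta$ is bounded, and $\beta(y)\le1+4(1-|y|^2)$ for $\frac12\le|y|<1$. So we can fix $\gamma$ so large that
\begin{align}\label{eq:ab}
\alpha(y):=e^{\gamma(1-|y|^2)}>\beta(y)\quad\text{for all }|y|<1.
\end{align}
For $y,g\in\R^3$, define the smooth non-negative function
\[ V(y,g)=(|y|^2-1)^2+e^{-1/|g|^2}\big[2\phi(y/2)+(1-\phi(y/2))(1-\hat y\cdot\hat g)\big]. \]
Then $V(\Pi_b(y),g)\le V(y,g)$. Indeed, for $|y|\le\frac12$ the bracket takes its maximal value $2$. For $\frac12\le|y|<1$ it is at least $1-\hat y\cdot\hat g$, its value at $\Pi_b(y)=\hat y$. For $k\in\mathbb{N}$, let
\[ f^{(k)}=\alpha(y)|\nabla y|^2+k\Big[V(y,\operatorname{Im}v)+\sum_{j=1}^3\Big((|v_j|^2-1)^2+\sum_{l=1}^d|\partial_lv_j-\mathrm{i}\delta_{jl}v_j|^2\Big)\Big]. \]
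These densities satisfy Assumption \ref{ass:f}. By Fubini's theorem, a minimizer for $d=3$, regarded as a function on $\T^d$, is a minimizer for $d>3$. So let $d=3$, and let $(y_k,v_k)$ be a minimizer for $f^{(k)}$, which exists by the direct method.

\emph{Step 2: the limit $k\to\infty$.} Put $v_*=(e^{\mathrm{i}x_j})_j$, $g=(\sin x_j)_j$ and $y_*=\hat g\in H^1(\T^3)$. The bracket in $f^{(k)}$ vanishes on $(y_*,v_*)$, so the minimal energy is at most $\|\nabla y_*\|^2$. A subsequence of $(y_k,v_k)$ thus converges weakly in $H^1$ and a.e.\ to a map on which the bracket vanishes. Such a map is a translate of $(y_*,v_*)$, and we may assume that it equals $(y_*,v_*)$. Since $\alpha(y_k)\to1$ boundedly and a.e.,
\[ \int\alpha(y_k)|\nabla(y_k-y_*)|^2\le\|\nabla y_*\|^2+\int\alpha(y_k)\big(|\nabla y_*|^2-2\nabla y_k:\nabla y_*\big)\to0. \]
Hence $y_k\to y_*$ strongly in $H^1$.

\emph{Step 3: $|y_k|\ge1$.} For a.e.\ $b$, the set $\{y_k=b\}$ is null and $\int|\nabla y_k|^2|y_k-b|^{-2}<\infty$. For such $b$, we have $\Pi_b(y_k)\in H^1$, and the chain rule holds. To see this, replace the denominator in $\Pi_b$ by its maximum with $\delta$ and let $\delta\searrow0$. Compare $(y_k,v_k)$ with $(\Pi_b(y_k),v_k)\in\X$ and average over $b$. Since $\alpha=1$ on the unit sphere, we get
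\[ \int_{\{|y_k|<1\}}\big(\alpha(y_k)-\beta(y_k)\big)|\nabla y_k|^2\le0. \]
By \eqref{eq:ab}, $\nabla y_k=0$ a.e.\ on $\{|y_k|<1\}$, so $\min(|y_k|,1)$ is constant. If this constant were less than $1$, then $y_k$ would be constant, which Step 2 excludes for large $k$. So $|y_k|\ge1$ a.e., and $\hat y_k\to y_*$ in $H^1$.

\emph{Step 4: the degree.} Consider the vector field from \cite{BCL},
\[ \mathbf{D}(m)=\big(m\cdot\partial_2m\times\partial_3m,\ m\cdot\partial_3m\times\partial_1m,\ m\cdot\partial_1m\times\partial_2m\big). \]
For $m\in W^{1,3}\cap L^\infty$, mollification shows that $\dv\mathbf{D}(m)=3\det\nabla m$, which vanishes if $|m|=1$. Suppose that $y_k\in H^2\subset W^{1,3}$ for infinitely many $k$. Since $\mathbf{D}(\hat y_k)\to\mathbf{D}(y_*)$ in $L^1$, we get $\dv\mathbf{D}(y_*)=0$ in distributions. But $y_*$ has degree one on all small spheres around the origin, so the flux of $\mathbf{D}(y_*)$ through each of them is $4\pi$. This is a contradiction. Hence $f=f^{(k)}$ and $u^0=(y_k,v_k)$ have the required properties for some $k$.
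\end{proof}

\section{Long time asymptotics}\label{sec:long}
Assume the hypotheses of Theorem \ref{thm:long}, so that $f_\eps=f$. Let $\mathcal{A}=\{a:\ell_a(0)=0\}$. Since $0$ is a vertex, $|z|$ is comparable to $\sum_{a\in\mathcal{A}}\ell_a(z)$ on $S$. Any weak solution satisfies $|\nu_a\cdot J|\le C\ell_a(u)^{1/2}|w|$. Testing the equation with $\phi^2\nu_a$, for $\phi$ Lipschitz with compact support, therefore gives
\begin{align}\label{eq:mass}
\Big|\Big(\int\phi^2\ell_a(u(t))\Big)^{\frac12}-\Big(\int\phi^2\ell_a(u^0)\Big)^{\frac12}\Big|\le C\|\phi'\|_{L^\infty}\int_0^t\|w\|\dd s.
\end{align}
With $\phi_R=(1-|x|/R)_+$ and $R\to\infty$, we see that the masses $\int\ell_a(u)$, $a\in\mathcal{A}$, are conserved. In particular, $\|u(t)\|_{L^1}$ is bounded.

For the solution from Section \ref{sec:limit}, put $\I(t)=\liminf_{\eps\to0}\|w_\eps(t)\|^2$. By Fatou's lemma, $\int_0^\infty\I\dd t\le\E(u^0)$.

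\begin{lemma}\label{lem:EI}
For all $t>0$, one has $\E(u(t))^4\le C\I(t)$. The constant depends on $u^0$ only through upper bounds for its masses and its energy.
\end{lemma}
\begin{proof}
Fix $t$ and drop it from the notation. Since $\E(u)\le\E(u^0)$, we may assume that $\I$ is small, and that $G:=\|\partial_xu\|>0$. Take a subsequence with $\|w_\eps\|^2\to\I$. By Proposition \ref{prop:H2}, $u_\eps\to u$ weakly in $H^2_\loc$ and strongly in $C^1_\loc$.

\emph{Step 1: the gradient.} Lemma \ref{lem:ibp} and \eqref{eq:key} give, for $u_\eps$ and every cut-off,
\[ Y^3\le C\big(\|\eta\rho_\eps\|\,\|\eta w_\eps\|^2+Z^3\big). \]
Partition $\R$ into intervals $Q$ of length $R$. For each $Q$, take $\eta=1$ on $Q$, supported in the tripled interval, with $|\eta'|\le1/R$. Sum over finitely many $Q$, let $\eps\to0$, and then exhaust $\R$. This yields
\[ \sum_Q\|\partial_x^2u\|_{L^2(Q)}^3\le C\big(R^{1/2}\I+R^{-3}G^3\big). \]
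The Gagliardo--Nirenberg inequality on $Q$ reads
\[ \|\partial_xu\|_{L^2(Q)}^2\le C\|u\|_{L^1(Q)}^{4/5}\|\partial_x^2u\|_{L^2(Q)}^{6/5}+CR^{-3}\|u\|_{L^1(Q)}^2. \]
Summing with H\"older's inequality, we find $G^2\le C(R^{1/2}\I+R^{-3}G^3)^{2/5}+CR^{-3}$. Choose $R^{-3}=\delta G^2$ with a small fixed $\delta$, and absorb the terms without $\I$. It follows that
\begin{align}\label{eq:G}
G^{16/3}\le C\I,\qquad\|u\|_{L^\infty}\le C\|u\|_{L^1}^{1/3}G^{2/3}\le C\I^{1/8}.
\end{align}

\emph{Step 2: the pressure.} Let $q=\D f(U)\cdot U-f(U)$ and
\begin{align}\label{eq:P}
\begin{split}
P&=\mu_f[u]\cdot u-f(U)+\nabla_pf(U)\cdot\partial_xu\\
&=q+\nabla_pf(U)\cdot\partial_xu-\partial_x\big(u\cdot\nabla_pf(U)\big).
\end{split}
\end{align}
Define $P_\eps$ in the same way from $u_\eps$, and let $\phi\in C_c^\infty(\R)$. Since $\I$ is small, \eqref{eq:G} shows that, on the support of $\phi$ and for small $\eps$, the values of $u_\eps$ keep a fixed distance from the facets with $a\notin\mathcal{A}$. There, $u_\eps$ is tangent at $u_\eps$, and $|u_\eps|_{u_\eps}^2\le C|u_\eps|$. Apply Lemma \ref{lem:dweak} with $\Xi=\phi u_\eps$, and use the identity $\mu_f[u]\cdot\partial_xu=\partial_x(f(U)-\nabla_pf(U)\cdot\partial_xu)$ for $u_\eps$:
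\[ \Big|\int\phi'P_\eps\Big|=\Big|\int\phi\,\partial_x\mu_\eps\cdot u_\eps\Big|\le C\|w_\eps\|\Big(\int\phi^2\rho_\eps|u_\eps|\Big)^{\frac12}. \]
In the limit, $|\int\phi'P|\le C\sqrt\I\,\|\phi\|_{L^\infty}$. So $P$ has total variation at most $C\sqrt\I$. By \eqref{eq:P}, its mollifications are integrable, so its limits at $\pm\infty$ vanish. Hence $\|P\|_{L^\infty}\le C\sqrt\I$.

\emph{Step 3: the energy.} By convexity, $\frac\Lambda2|V|^2\ge f(V)\ge\D f(U)\cdot V-q$ for all $V\in\R^n\times S$. Choose first $V=(\nabla_pf(U)/\Lambda,0)$, and then $V=sU$ with $s=\D f(U)\cdot U/(\Lambda|U|^2)\in[0,1]$. This gives
\begin{align}\label{eq:q}
|\nabla_pf(U)|^2\le2\Lambda q,\qquad f(U)\le\D f(U)\cdot U\le\sqrt{2\Lambda q}\,|U|.
\end{align}
Multiply \eqref{eq:P} by $|u|$ and integrate by parts:
\[ \int|u|q\le\|u\|_{L^1}\|P\|_{L^\infty}+2\int|u||\partial_xu||\nabla_pf(U)|. \]
By \eqref{eq:q}, Young's inequality and \eqref{eq:G}, we get $\int|u|q\le C(\sqrt\I+\|u\|_{L^\infty}G^2)\le C\sqrt\I$. Where $|u|\le|\partial_xu|$, we have $f(U)\le\Lambda|\partial_xu|^2$. Elsewhere, $f(U)\le C|u|\sqrt q$ by \eqref{eq:q}. Therefore
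\[ \E(u)\le\Lambda G^2+C\|u\|_{L^1}^{1/2}\Big(\int|u|q\Big)^{\frac12}\le C\I^{1/4}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
We restart the construction at times $t_j$, with $t_0=0$, and write $E_j=\E(u(t_j))$. For the solution started at $t_{j-1}$, the integral of $\I$ is at most $E_{j-1}$. So we can choose $t_j\in[4^j,2\cdot4^j]$ with $\I(t_j)\le4^{-j}E_{j-1}$. By Lemma \ref{lem:EI}, the numbers $b_j=4^{j/3}E_j$ satisfy $b_j^4\le Cb_{j-1}$, with $C$ independent of $j$. Hence they are bounded. The concatenated solution satisfies the energy inequality starting from each $t_j$, and \eqref{eq:decay} follows.

For the lower bound, \eqref{eq:decay} and the Cauchy--Schwarz inequality on dyadic intervals give $\int_0^t\|w\|\dd s\le C(1+t)^{1/3}$. Pick $a\in\mathcal{A}$ with positive mass. Use \eqref{eq:mass} with $\phi_R$, where $R=R_0(1+t)^{1/3}$ and $R_0$ is large. Then $0<c\le\int\phi_R^2\ell_a(u(t))\le C\sqrt R\,\|u(t)\|$ for all $t$, as claimed.
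\end{proof}

\appendix
\section{The decoupled case}\label{app}
In \cite{MZ}, $\Omega=\R$, $S$ is a cuboid, and \eqref{eq:convex} holds. The mobility is $\M=\operatorname{diag}(m_j(z_j))$, with concave $m_j\in C^2$ that vanish exactly at the end points. There are two cases. In case (A), $0$ is the lower corner of $S$, and $u^0$ has finite mass and second moment. In case (B), $0$ is an interior point, and $f$ is uniformly convex.

\begin{prop}
In this setting, the solutions of Theorems \ref{thm:ex} and \ref{thm:long} belong to $L^\infty(\R_{\ge0};H^1(\R))\cap L^2_\loc(\R_{\ge0};H^2(\R))$, and are $\frac12$-H\"older continuous in the transport distance $\mathbf{W}_\M$ of \cite{MZ}. In case (A), the masses are conserved and the second moments stay finite.
\end{prop}
\begin{proof}
In case (A), the masses are conserved by \eqref{eq:mass}. The same inequality with $\phi=\min(|x|,(2R-|x|)_+)$ and $R\to\infty$ bounds the second moments locally in time. In both cases, the $H^1$-bound now follows from (c). The pair $(u,-J)$ is a competitor in the dynamic definition of $\mathbf{W}_\M$, so $\mathbf{W}_\M(u(s),u(t))^2\le|t-s|\E(u^0)$.

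For the global $H^2$-bound, we use the entropy of \cite{MZ}. Define $h_j$ by $h_j''=1/(m_j+\delta)$ and $h_j(0)=h_j'(s_j)=0$. Here $s_j$ is the midpoint of the $j$-th interval in case (A), and $s_j=0$ in case (B). Uniformly in $\delta>0$, we have $\sqrt{m_j}|h_j'|\le C$. Also $|h_j(s)|\le C\sqrt s$ in case (A), and $|h_j(s)|\le Cs^2$ in case (B). So $\int|h_j(u_j(t))|\le C_T$ for $t\le T$.

Let $\eta$ be a cut-off with $\|\eta'\|+\|\eta'\|_{L^\infty}\le1$. Since $\partial_tu\in L^2(0,T;H^{-1})$, we may test the equation with $(\eta^2h_j'(u_j))_j$. This gives
\[ \int_0^T\!\!\int J\cdot\Phi\le C_T,\qquad\text{where}\quad\Phi_j=\frac{\eta^2\partial_xu_j}{m_j(u_j)+\delta}. \]
By density, $\Phi(t)\in H^1$ is admissible in \eqref{eq:flux}. We have
\[ \partial_x(m_j(u_j)\Phi_j)=\frac{m_j}{m_j+\delta}\partial_x(\eta^2\partial_xu_j)+\frac{\delta m_j'}{(m_j+\delta)^2}\eta^2|\partial_xu_j|^2. \]
The last term is dominated by $C\eta^2|\partial_xu|_u^2$, which is square integrable by Lemma \ref{lem:LV}(b). Both $\partial_xu_j$ and $\partial_x^2u_j$ vanish a.e.\ on $\{m_j(u_j)=0\}$. So the right-hand side tends to $\partial_x(\eta^2\partial_xu_j)$ in $L^2((0,T)\times\R)$ as $\delta\searrow0$. Lemma \ref{lem:ibp} now gives $\int_0^T\|\eta\,\partial_x^2u\|^2\dd t\le C_T$, and we let $\eta\nearrow1$.
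\end{proof}

\end{document}
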